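\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbf s}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Gw}{G_{\mathrm{walk}}}
\newcommand{\Hsf}{\mathsf H}
\DeclareMathOperator{\Cay}{Cay}

\title{Hypergraph expanders from Cayley graphs\\ via the symmetries of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Tidor and Zhao showed how to turn an expanding Cayley graph over $\F_2^t$ into an $r$-uniform hypergraph expander for any $r\geq 3$. We give a short, self-contained proof of their theorem by lifting the hypergraph to a Boolean cube and averaging over the symmetries of the cube. The proof treats the random walks of all orders at once and gives an explicit spectral gap.
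\end{abstract}

\section{Introduction}
\label{sec:intro}

Expanders are sparse graphs on which the random walk mixes quickly; see~\cite{HLW06} for an account of their many uses. We work with the spectral definition. For a $d$-regular graph $G$, let $\lambda(G)$ be the largest absolute value of an eigenvalue of its adjacency matrix on the orthogonal complement of the constant vectors, and call $G$ an \emph{$\epsilon$-expander} if $\lambda(G)\leq(1-\epsilon)d$. Such graphs are plentiful. For instance, Alon and Roichman~\cite{AR94} proved that, for fixed $0<\epsilon<1$, the Cayley graph of $\F_2^t$ with respect to $Ct$ random elements is an $\epsilon$-expander with high probability, provided that $C$ is large enough.

For hypergraphs there are several inequivalent notions of expansion, surveyed in~\cite{L18}, and examples are harder to find. The notion studied here is the rapid mixing of high-order random walks, introduced by Kaufman and Mass~\cite{KM17}. Let $H$ be an $r$-uniform hypergraph. A \emph{$k$-edge} of $H$ is a set of $k$ vertices lying in an edge. For $1\leq k\leq r-1$, the \emph{$k$-th order walk graph} $\Gw^{(k)}(H)$ has the $k$-edges as its vertices, two of them being adjacent when their union is a $(k+1)$-edge. The \emph{walk graph} of $H$ is $\Gw(H)=\Gw^{(r-1)}(H)$.

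The first sparse hypergraphs shown to have expanding walk graphs were obtained from Ramanujan complexes~\cite{KM17, LSV05}. Conlon~\cite{C19} found an elementary $3$-uniform example of polylogarithmic degree, built from a Cayley graph over $\F_2^t$, and Conlon, Tidor and Zhao~\cite{CTZ20} extended it to every uniformity. Later work has produced elementary examples of bounded degree~\cite{G21, LMY20}, as well as Cayley complexes over $\F_2^t$ whose links expand strongly~\cite{DLW25, G23, M26}.

The construction in~\cite{CTZ20} is quick to describe, but its analysis takes some work. One computes the degrees exactly, counts walks of a fixed length in an auxiliary graph in order to find a dense expander inside a power of that graph, and then returns to the walk graph through its dual. For the lower-order walks, these steps are repeated over iterated sumsets, whose expansion is established by M\"obius inversion. Karni and Kaufman~\cite{KK20} gave another analysis of the case $r=3$, based on the zig-zag product. For general $r$, one could also appeal to the local-to-global theorem of Alev and Lau~\cite{AL20}, which takes as input a spectral estimate for the links in every dimension.

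In this paper, we give a direct proof which requires no degree formula, no counting of walks and no analysis of links. It rests on two short lemmas and the triangle inequality.

\subsection{The construction}
\label{ssec:const}

Let $r\geq 3$, $\epsilon>0$ and $S\subset\F_2^t$. Our hypotheses are those of~\cite{CTZ20}.

\begin{asmp}
\label{asmp1}
$S$ has at least $2^{2r}$ elements.
\end{asmp}

\begin{asmp}
\label{asmp2}
Distinct subsets of $S$ with at most $2^r$ elements have distinct sums.
\end{asmp}

\begin{asmp}
\label{asmp3}
$\Cay(\F_2^t,S)$ is an $\epsilon$-expander.
\end{asmp}

A \emph{cut} is an unordered partition of $[r]$ into two non-empty parts, so there are $2^{r-1}-1$ cuts. Form a family $\mathcal P$ by taking the smaller part of each cut, or the part containing $1$ in case of a tie. Let $\mathcal T$ be the set of tuples $\s=(s_I)_{I\in\mathcal P}$ of distinct elements of $S$ and, for $x\in\F_2^t$ and $\s\in\mathcal T$, put
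\[
e(x,\s)=\Big(x+\sum_{I\in\mathcal P:\, i\in I}s_I\Big)_{1\leq i\leq r}.
\]
Any two elements of $[r]$ are separated by exactly $2^{r-2}$ cuts, so the entries of $e(x,\s)$ are distinct by Assumption~\ref{asmp2}. The hypergraph $\Hsf_{r,t,S}$ has vertex set $\F_2^t$, and its edges are the sets of entries of the tuples $e(x,\s)$.

The following is the main theorem of~\cite{CTZ20}, with an explicit value in place of the unspecified constant $c(r)>0$ which appears there.

\begin{thm}
\label{thm:main}
Under Assumptions~\ref{asmp1}, \ref{asmp2} and~\ref{asmp3}, the walk graph $\Gw(\Hsf_{r,t,S})$ is a $c\epsilon$-expander, where $c=r^{-2}4^{-r-2}$.
\end{thm}

This is the case $k=r-1$ of the next statement, which is also due to Conlon, Tidor and Zhao, apart from the constant. Since the general case takes no extra effort, it is the one we prove.

\begin{thm}
\label{thm:main-lower}
Under the same assumptions and with the same $c$, the graph $\Gw^{(k)}(\Hsf_{r,t,S})$ is a $c\epsilon$-expander for every $1\leq k\leq r-1$.
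\end{thm}

\subsection{Proof techniques (the $r=4$ case)}
\label{ssec:examp}

We record each vertex of an edge as a formal sum of generators, that is, as a point of the cube $\F_2^S$. An edge then becomes a binary matrix with one row for each of its vertices and one column for each generator. When $r=4$, an example is
\[
\begin{pmatrix}
0&0&0&0&0&0&0&0&\cdots&0\\
1&0&0&1&1&0&1&0&\cdots&0\\
0&1&0&1&0&1&1&0&\cdots&0\\
0&0&1&0&1&1&1&0&\cdots&0
\end{pmatrix}.
\]
Its defining property is that each of the seven cuts of the rows is induced by exactly one column. We call such matrices frames.

It is easy to get from one frame to another by changing one row at a time. Exchanging the first and fourth columns above alters only the third row, and exchanges of this type generate all rearrangements of the columns. Flipping the top entries of the seventh and eighth columns also gives a frame, in which the first vertex has moved two steps in the cube. Thus any two frames whose first rows are at distance $0$ or $2$ are joined by a path of bounded length.

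One such path is enough. All frames are equivalent under the symmetries of the cube, so a random symmetry carries each step of the path to a uniformly random place in the hypergraph. A function which varies little across a random edge of the walk graph therefore varies little between the two ends of the path. On the other hand, the expansion of the Cayley graph forces every non-constant function to vary appreciably between such ends.

Several of the ingredients have appeared before. The two operations on frames are versions of the moves in~\cite{CTZ20}, where repeated exchanges are called Boolean bubbling, and the plan of comparing with two steps in the Cayley graph is also taken from that paper. Averaging a path over a group is the classical way to bound the expansion of a symmetric graph in terms of its diameter, as in the work of Aldous~\cite{A87}, Babai~\cite{B91} and Diaconis and Saloff-Coste~\cite{DS93}. The matrix above is a generator matrix of a Hadamard code padded with zeros, a pattern which underlies the complexes of Golowich~\cite{G23} and the Johnson complexes of Dikstein, Liu and Wigderson~\cite{DLW25}. Our contribution is the observation that, although permutations of $S$ need not act on $\Hsf_{r,t,S}$, they do act on its lift to the cube, and that averaging there replaces all of the counting.

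\section{Proof of main theorem}
\label{sec:proof}

Throughout this section, we suppose that the three assumptions hold and write $\Hsf=\Hsf_{r,t,S}$.

\subsection{Degree properties}
\label{ssec:basic}

Let $Q=\F_2^S$, with standard basis $(b_s)_{s\in S}$, and let $\pi\colon Q\to\F_2^t$ be the linear map with $\pi(b_s)=s$. It is surjective, because $\Cay(\F_2^t,S)$ is connected.

A non-constant vector in $\F_2^r$ \emph{induces} the cut which separates its zeros from its ones. A \emph{frame} is a matrix $X$ over $\F_2$, with rows $X_1,\dots,X_r\in Q$, in which every cut is induced by exactly one column. The remaining columns are constant, and there is at least one of them by Assumption~\ref{asmp1}. Naming $s_I$ the column which induces $\{I,I^c\}$, we see that the frames are precisely the matrices of the form
\begin{equation}
\label{eq:frame}
X_i=u+\sum_{I\in\mathcal P:\, i\in I}b_{s_I}\qquad(1\leq i\leq r)
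\end{equation}
with $u\in Q$ and $\s\in\mathcal T$. Applying $\pi$ to these rows gives $e(\pi(u),\s)$, so the edges of $\Hsf$ are exactly the images of frames.

Let $\Gamma$ be the group of symmetries of the cube $Q$, generated by translations and permutations of the coordinates. It acts on matrices row by row, which amounts to complementing and permuting columns. The following facts are immediate, the first from~(\ref{eq:frame}) and the others from the definition.
\begin{enumerate}[(i)]
\item $\Gamma$ acts transitively on the set of frames.
\item Permuting the rows of a frame gives a frame.
\item Any two rows of a frame differ in exactly $2^{r-2}$ places.
\end{enumerate}

By an \emph{ordered $j$-edge} we mean a $j$-edge with its vertices listed in some order.

\begin{lemma}
\label{lem:uniform}
If $X$ is a uniformly random frame and $i_1,\dots,i_j\in[r]$ are distinct, then $(\pi(X_{i_1}),\dots,\pi(X_{i_j}))$ is a uniformly random ordered $j$-edge of $\Hsf$.
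\end{lemma}

\begin{proof}
By (ii), we may take $i_l=l$ for all $l$. Let $\Omega$ be the set of tuples which occur as the first $j$ rows of a frame. Then $(X_1,\dots,X_j)$ is uniform on $\Omega$ by (i), and $\pi$ maps $\Omega$ onto the set of ordered $j$-edges by (ii). It remains to show that the fibers of this map have equal size.

Suppose that $(u_1,\dots,u_j)$ and $(v_1,\dots,v_j)$ lie in the same fiber. For $l\geq 2$, the vectors $u_1+u_l$ and $v_1+v_l$ have weight $2^{r-2}$ by (iii) and the same image under $\pi$, so they are equal by Assumption~\ref{asmp2}. Hence the two tuples differ by translation by $u_1+v_1\in\ker\pi$. Conversely, translation by any element of $\ker\pi$ preserves each fiber. Every fiber therefore has size $|\ker\pi|$.
\end{proof}

For $J\subseteq[r]$, write $\sigma_J(X)=\{\pi(X_i):i\in J\}$. Suppose that $J,K\subset[r]$ have size $k$ and their union has size $k+1$. Lemma~\ref{lem:uniform}, applied to $J\cup K$, shows that for a uniformly random frame $X$,
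\begin{equation}
\label{eq:edge}
(\sigma_J(X),\sigma_K(X))\text{ is a uniformly random directed edge of }\Gw^{(k)}(\Hsf),
\end{equation}
since each directed edge arises from $(k-1)!$ ordered $(k+1)$-edges. Applied to $J$, the lemma shows that $\sigma_J(X)$ is a uniformly random vertex of this graph. As the tail of a random directed edge is distributed in proportion to the degrees, it follows that $\Gw^{(k)}(\Hsf)$ is regular.

\subsection{Expansion properties}
\label{ssec:paths}

A \emph{move} replaces a frame by another frame which differs from it in a single row.

\begin{lemma}
\label{lem:path}
If the first rows of the frames $X$ and $Y$ are at Hamming distance $0$ or $2$, then $X$ can be turned into $Y$ by at most $L=r2^{r+1}$ moves.
\end{lemma}

\begin{proof}
Suppose first that $X_1=Y_1$. After a translation, both of these rows are zero. In a frame with first row zero, every vector in $\{0\}\times\F_2^{r-1}$ occurs as a column, and each non-zero one occurs exactly once. Putting the non-zero columns in place one at a time, we can therefore turn $X$ into $Y$ by at most $2^{r-1}-1$ exchanges of two columns.

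We claim that, in such a frame, two columns $p,q$ at Hamming distance $h\geq1$ can be exchanged in $2h-1$ moves. If $h=1$, the exchange is itself a move. If $h\geq2$, there is a third column $w$ at distance $1$ from $p$ and $h-1$ from $q$. The three exchanges
\[
(p,q,w)\to(w,q,p)\to(q,w,p)\to(q,p,w)
\]
then take $1+(2h-3)+1$ moves by induction, proving the claim. Since $h\leq r-1$, we reach $Y$ in fewer than $r2^r$ moves.

Now suppose that $X_1$ and $Y_1$ differ in the two coordinates $a,a'\in S$. By permuting and complementing the columns of any frame, we can find a frame $Z$ with $Z_1=X_1$ in which column $a$ is constant and column $a'$ induces the cut $\{\{1\},[r]\setminus\{1\}\}$. Flipping the top entries of these two columns interchanges their roles. This is a move from $Z$ to a frame $Z'$ with $Z'_1=Y_1$. Joining $X$ to $Z$ and $Z'$ to $Y$ by the first case completes the proof.
\end{proof}

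\subsection{Spectral properties}
\label{ssec:spectral}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main-lower}]
Fix $1\leq k\leq r-1$, and let $f$ be a real eigenfunction of the random walk on $\Gw^{(k)}(\Hsf)$ with eigenvalue $\mu$, normalized so that $\E f=0$ and $\E f^2=1$. We must show that $|\mu|\leq1-c\epsilon$. By~(\ref{eq:edge}), a uniformly random frame $X$ satisfies
\begin{equation}
\label{eq:mu}
\E\, f(\sigma_J(X))f(\sigma_K(X))=\mu
\qquad\text{whenever } |J|=|K|=k,\ |J\cup K|=k+1.
\end{equation}
Put $F(X)=f(\sigma_{[k]}(X))$ and, for any two frames $X$ and $Y$, define
\[
\rho(X,Y)=\Big(\E_{\gamma\in\Gamma}\big(F(\gamma X)-F(\gamma Y)\big)^2\Big)^{1/2}.
\]
This is a distance between two functions in $L^2(\Gamma)$, so it obeys the triangle inequality.

Suppose that $X$ and $Y$ differ only in row $i$. If $i>k$, then $\rho(X,Y)=0$. If $i\leq k$, let $J=[k+1]\setminus\{i\}$, so that $f(\sigma_J(\gamma X))$ and $f(\sigma_J(\gamma Y))$ are the same function of $\gamma$. By (i), each of $\gamma X$ and $\gamma Y$ is a uniformly random frame, so~(\ref{eq:mu}) shows that this function is at distance $\sqrt{2-2\mu}$ from both $F(\gamma X)$ and $F(\gamma Y)$. In either case, $\rho(X,Y)\leq2\sqrt{2-2\mu}$. Lemma~\ref{lem:path} now gives
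\begin{equation}
\label{eq:rho}
\rho(X,Y)^2\leq8L^2(1-\mu)\quad\text{whenever $X_1,Y_1$ are at distance $0$ or $2$.}
\end{equation}

We apply this to a random pair of frames. Choose $z\in Q$ and $s,s'\in S$ uniformly and independently, and then let $X$ and $Y$ be independent uniformly random frames subject to $X_1=z+b_s$ and $Y_1=z+b_{s'}$. Since $\Gamma$ preserves adjacency in the cube and permutes the frames, the law of $(X,Y)$ is $\Gamma$-invariant. In particular, each of $X$ and $Y$ is a uniformly random frame, and
\begin{equation}
\label{eq:upper}
2-2\,\E F(X)F(Y)=\E\big(F(X)-F(Y)\big)^2=\E\,\rho(X,Y)^2\leq8L^2(1-\mu).
\end{equation}

To estimate the left-hand side, note that $F$ is invariant under translations by $\ker\pi$. Its average over the frames with first row $u$ is therefore $g(\pi(u))$ for some function $g$ on $\F_2^t$, and we have $\E g=0$ and $\E g^2\leq\E F^2=1$. Given $z$, the variables $F(X)$ and $F(Y)$ are independent, each with mean $(Ag)(\pi(z))$, where $A$ is the random walk operator of $\Cay(\F_2^t,S)$. By Assumption~\ref{asmp3},
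\[
\E F(X)F(Y)=\E(Ag)^2\leq(1-\epsilon)^2\leq1-\epsilon.
\]
Substituting this into~(\ref{eq:upper}) yields $1-\mu\geq\epsilon/(4L^2)=c\epsilon$.

Finally, there are $k$-sets $J_1,J_2,J_3\subset[r]$ whose pairwise unions have size $k+1$: take $J_i=[k+1]\setminus\{i\}$ if $k\geq2$ and $J_i=\{i\}$ if $k=1$. By~(\ref{eq:mu}),
\[
0\leq\E\Big(\sum_{i=1}^3f(\sigma_{J_i}(X))\Big)^2=3+6\mu.
\]
Hence $\mu\geq-1/2\geq-(1-c\epsilon)$, which finishes the proof.
\end{proof}

\section{Concluding remarks}

The proof uses less than we assumed. Assumption~\ref{asmp1} is needed only in the form $|S|\geq2^{r-1}$, and Assumption~\ref{asmp2} only for the empty set and the subsets of size $2^{r-2}$.

We have not tried to optimize $c$, but it must decay exponentially with $r$. To see this, fix $s\in S$ and let $f$ be the indicator function of those $(r-1)$-edges which contain two vertices differing by a sum of $2^{r-2}$ distinct generators, one of which is $s$. By Assumption~\ref{asmp2}, $f(\sigma_{[r]\setminus\{i\}}(X))=1$ exactly when column $s$ of $X$ induces a cut other than $\{\{i\},[r]\setminus\{i\}\}$. In a random frame, column $s$ induces any given cut with probability $1/|S|$. Thus $f$ has mean $p=(2^{r-1}-2)/|S|\leq1/2$ and, by~(\ref{eq:edge}), it changes across a random edge of $\Gw(\Hsf_{r,t,S})$ with probability $2/|S|$. The spectral gap of the random walk on this graph is therefore at most
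\[
\frac{1/|S|}{p(1-p)}\leq\frac{1}{2^{r-2}-1},
\]
however good an expander $\Cay(\F_2^t,S)$ may be.

\end{document}
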